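\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\widetilde O}
\newcommand{\Wk}{\mathsf W}
\newcommand{\Dp}{\mathsf D}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Grow}{\textsc{Grow}}
\newcommand{\Round}{\textsc{Round}}
\newcommand{\sm}{\setminus}

\title{Parallel Vertex Connectivity from Bipartite Matching:\\
Polylogarithmic Overhead \& No Superadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Blikstad, Jiang, Mukhopadhyay and Yingchareonthawornchai [STOC'25] reduced global vertex connectivity to its s-t variant in the PRAM model. Their reduction loses a factor $n^{o(1)}$ and applies to undirected graphs. It also needs the work of the s-t algorithm to be superadditive in the number of edges, because it does not preserve the number of vertices. We prove two results.
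\begin{itemize}
\item Vertex connectivity of a directed or undirected graph with $n$ vertices and $m$ edges reduces to polylogarithmically many maximum bipartite matchings on $\tO(n)$ vertices and $\tO(m)$ edges, with $\tO(m)$ additional work and polylogarithmic depth. This removes all three restrictions for every s-t algorithm that returns disjoint paths.
\item For s-t algorithms that return only a cut, the overhead drops from $n^{o(1)}$ to polylogarithmic under the original hypotheses.
\end{itemize}
Consequently, vertex connectivity can be computed in $\tO(m+n^{1.5})$ work and $\tO(\sqrt n)$ depth. The earlier reduction gives $mn^{0.5+o(1)}$ work at depth $n^{0.5+o(1)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

The (global) vertex connectivity of a graph is the least number of vertices that must be deleted so that some remaining vertex cannot reach another. In the s-t variant these two vertices are prescribed, and the problem becomes a form of maximum bipartite matching. Li, Nanongkai, Panigrahi, Saranurak and Yingchareonthawornchai \cite{LNPSY} showed that in undirected graphs the global problem reduces sequentially to s-t instances with $\tO(m)$ edges in total.\footnote{The input has $n$ vertices and $m$ edges, and $\tO(\cdot)$ hides factors polylogarithmic in $n$.}

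Blikstad, Jiang, Mukhopadhyay and Yingchareonthawornchai \cite[Theorem 1.1]{BJMY} proved a parallel counterpart. Suppose that a minimum s-t vertex cut can be found in work $\Wk(m,n)$ and depth $\Dp(m,n)$, and that $\Wk$ is \emph{superadditive}, meaning $\Wk(m_1+m_2,n)\ge \Wk(m_1,n)+\Wk(m_2,n)$. Then undirected vertex connectivity takes work $\Wk(m,n)n^{o(1)}$ and depth $\Dp(m,n)n^{o(1)}$.

Superadditivity is needed there because the instances may have about $n^2$ vertices in total. The assumption excludes every bound that depends on $n$ alone. As noted in \cite[Appendix A.1]{BJMY}, it also excludes the $\tO(m+n^{1.5})$-work matching algorithm of \cite{BGJV}. Moreover, a blow-up is known to be unavoidable in two-party communication, where the global problem costs $\widetilde\Theta(n^{1.5})$ bits and the s-t problem only $\tO(n)$ \cite{BJMY}. This leads to the following question.

\begin{center}
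\emph{Can a parallel reduction from global to s-t vertex connectivity\\
preserve both the number of vertices and the number of edges?}
\end{center}

\noindent We show that it can, up to polylogarithmic factors, when the s-t algorithm returns the paths.

\subsection{Our Results: Reductions}

As in \cite{BJMY}, complexity functions are assumed to be smooth: multiplying both arguments by $C$ multiplies the value by at most $\operatorname{poly}(C)$. They are also nondecreasing, with $\Wk(m,n)\ge m$ and $\Dp(m,n)\ge1$. All algorithms are randomized and correct with high probability (w.h.p.).

\begin{theorem}\label{thm:main}
In the PRAM model, a minimum vertex cut of a directed or undirected graph can be found with $\tO(1)$ calls to maximum bipartite matching on graphs with $\tO(n)$ vertices and $\tO(m)$ edges, plus $\tO(m)$ work and $\tO(1)$ depth.

In particular, if a maximum family of internally disjoint s-t paths in an undirected graph can be found in work $\Wk(m,n)$ and depth $\Dp(m,n)$, then vertex connectivity can be solved in work $\tO(\Wk(m,n))$ and depth $\tO(\Dp(m,n))$. Superadditivity is not required.
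\end{theorem}

The oracle in Theorem~\ref{thm:main} returns a matching or a family of paths, whereas the oracle in \cite{BJMY} returns a cut. For the latter oracle we improve the overhead without changing any hypothesis.

\begin{theorem}\label{thm:cut}
In the PRAM model, suppose that a minimum s-t vertex cut of an undirected graph can be found in work $\Wk(m,n)$ and depth $\Dp(m,n)$, where $\Wk$ is superadditive in $m$. Then undirected vertex connectivity can be solved in work $\tO(\Wk(m,n))$ and depth $\tO(\Dp(m,n))$.
\end{theorem}

We do not remove superadditivity for oracles that return only a cut. We also make no attempt to optimize the powers of $\log n$, which are large.

\subsection{Our Results: Implications}

Van den Brand, Gholizadeh, Jiang and de Vos \cite{BGJV} compute a maximum bipartite matching w.h.p.\ in $\tO(m+n^{1.5})$ work and $\tO(\sqrt n)$ depth. Theorem~\ref{thm:main} transfers these bounds.

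\begin{corollary}
In the PRAM model, directed and undirected vertex connectivity can be solved in $\tO(m+n^{1.5})$ work and $\tO(\sqrt n)$ depth.
\end{corollary}

For $m\ge n^{1.5}$ this is near-linear work and sublinear depth, whatever the connectivity is.

\paragraph{Previous Work.}
For undirected graphs, \cite{BJMY} obtained $mn^{0.5+o(1)}$ work with $n^{0.5+o(1)}$ depth. By a separate algebraic argument they obtained $n^{\omega+o(1)}$ work with $n^{o(1)}$ depth, and \cite{FJMY} extended that bound to directed graphs. For connectivity $\kappa$, Jiang and Yun \cite{JY} achieved $\tO(m\operatorname{poly}(\kappa))$ work and $\tO(\operatorname{poly}(\kappa))$ depth in undirected graphs.

In the sequential model, Quanrud \cite{Qua} and Mosenzon \cite{Mos} gave almost-linear-time $(1+\epsilon)$-approximations of directed edge and vertex connectivity. Fleischmann, Li, Saranurak and Wang \cite{FLSW} reduced exact directed minimum \emph{edge} cut to maximum flows of total size $\tO(m)$. We use Quanrud's shrink-wrapping technique in Section~\ref{sec:local}.

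\section{Technical Overview}

After a standard reduction, the task is to find a nonempty set $L$ with the fewest out-neighbors in a digraph with sinks. Write $S=N(L)$ and $\lambda=|S|$, and suppose $|L|\approx\ell$. A sample $T$ of $\tO(n/\ell)$ \emph{terminals} contains some $s\in L$. We would be done if we could give the terminals disjoint regions so that the region of $s$ contains $L$.

\paragraph{A flow from $s$ nearly seals $L$.}
We add artificial sinks, about $\delta$ per $\ell$ vertices. Then flows from all terminals can be computed in total size $\tO(n)$. The flow from $s$ uses all but $\delta$ vertices of $S$, so it almost closes $L$ off from the rest of the graph. Section~\ref{sec:local} gives a \emph{growth} procedure that absorbs \emph{every} vertex of an almost closed set, using only steps that are themselves almost closed. We run it once for each bit of the terminals' identifiers, and in this way label all of $L$ with the identifier of $s$.

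\paragraph{Interference.}
Flows of other terminals can spoil this labeling in two ways.
\begin{enumerate}
\item Many of them may end in $L$. Then we can sample from their endpoints a new terminal set that is half as large and still meets $L$.
\item Almost all of $S$ may be used by many flows. Then $S$ lies almost entirely in a known set that is almost disjoint from $L$. We find sets whose neighborhoods approximate $S$, cluster these neighborhoods, and spread the cluster labels by growth. This gives a partition in which one cell contains $L$ and comes with an approximation of $S$.
\end{enumerate}
In the second case we recompute a matching so that the known part of $S$ consists of sinks, which no longer count in our size bounds. The unknown part of $S$ is halved. The cells are disjoint, so repeating this step causes no blow-up. Section~\ref{sec:scheme} combines the two kinds of progress, and Section~\ref{sec:round} proves that one step either finds a minimum cut or makes progress.

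\section{Preliminaries}

\subsection{Terminologies}

Graphs are simple, and an undirected edge is a pair of arcs. A \emph{vertex cut} is a partition $(L,S,R)$ with $L,R\ne\emptyset$ and no arc from $L$ to $R$. Its size is $|S|$. We assume that the input is not complete, that $m\ge n$, and that $n$ is large. Let $d$ be the power of two with $m/n\le d<2m/n$. Let $K$ be the least power of two with
\[K\ge c_0\log^3 n,\]
where $c_0$ is a large constant. Constants in $O(\cdot)$ do not depend on $c_0$.

A \emph{network} $D$ is a digraph whose vertices are divided into \emph{inner vertices} and \emph{sinks}, where sinks have no outgoing arcs. For a set $X$ of inner vertices, $N(X)$ is the set of out-neighbors of $X$ outside $X$. We put $N[X]=X\cup N(X)$ and $f(X)=|N(X)|$, and add the subscript $D$ when needed. The function $f(X)=|N[X]|-|X|$ is submodular, and $N(X\cap Y)\subseteq N(X)\cup N(Y)$. The minimizers of a submodular function on a lattice of sets are closed under intersection, so there is a unique \emph{minimal minimizer}. In a bipartite graph, $\Gamma(X)$ is the neighborhood of a set $X$ of left vertices. Disjoint paths are vertex-disjoint, and a path may consist of one vertex.

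\subsection{Computational Model}

We call a computation \emph{cheap} if it meets the resource bounds in the first sentence of Theorem~\ref{thm:main}. A sequence of $\tO(1)$ cheap computations is cheap. If a size bound that holds w.h.p.\ is violated, we abort the current run. The following primitives are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:prim}
Consider a collection of bipartite graphs or networks with $\tO(n)$ left or inner vertices and $\tO(m)$ edges in total. It is cheap to compute, in all of them,
\begin{enumerate}[(a),nosep]
\item a maximum matching;
\item a maximum family of disjoint paths between two given vertex sets;
\item the minimal minimizer of $|\Gamma(X)|-|X|$.
\end{enumerate}
\end{lemma}

\subsection{Problem Definitions}

\begin{definition}[Min-Neighbor]\label{def:mn}
The input is a network $D_0$ with inner vertex set $U$, and weights $\mu:U\to\mathbb Z_{\ge1}$. They satisfy $\mu(U)=\tO(n)$, every $u$ has out-degree at most $d\mu(u)$, and
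$\lambda:=\min_{\emptyset\ne X\subseteq U}f(X)\le d$.
The goal is to find a set attaining this minimum.
\end{definition}

In all networks derived from $D_0$, the inner vertices belong to $U$ and have out-degree $\tO(d\mu(u))$. Thus sets of total weight $\tO(n)$ have $\tO(n)$ vertices and $\tO(m)$ outgoing arcs.

For $s\in R\subseteq U$, the procedure $\Test(s,R)$ returns the minimal minimizer $X$ of $f$ subject to $s\in X\subseteq R$. It also returns $f(X)$ disjoint paths from $N(s)$ to $N(R)$, each lying in $R\sm\{s\}$ except for its last vertex. These paths exist by Menger's theorem. To find $X\sm\{s\}$, apply Lemma~\ref{lem:prim}(c) to the bipartite graph that joins each $v\in R\sm\{s\}$ to $N[v]\sm N[s]$. Hence any collection of tests with $\sum\mu(R)=\tO(n)$ is cheap.

Suppose that $L$ minimizes $f$ over nonempty sets, and let $S=N(L)$. A nonempty $Y\subseteq L$ has at least $|S|$ out-neighbors, all in $L\cup S$. Therefore
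\begin{equation}\label{eq:key}
|N(Y)\cap(L\cup S_1)|\ge |S_1|\qquad\text{for every }S_1\subseteq S.
\end{equation}
Similarly, as observed in \cite{LNPSY,BJMY},
\begin{equation}\label{eq:close}
|S\sm N(u)|\le |N(u)\sm S|\le |L|\qquad\text{for every }u\in L.
\end{equation}

\subsection{Sketching}

The next lemma takes the place of the common-neighborhood clustering of \cite{BJMY}. It uses random projections and a shifted grid, as in locality-sensitive hashing \cite{DIIM}.

\begin{lemma}\label{lem:hash}
Given $r\ge1$ and a list of sets of total size $\tO(m)$, we can partition the list into classes in $\tO(m)$ work and $\tO(1)$ depth, so that:
\begin{enumerate}[(i),nosep]
\item w.h.p., any two sets $A,A'$ in one class satisfy $|A\triangle A'|\le K^3r$;
\item for any fixed set $S$, with probability at least $1-1/K$, all listed sets $A$ with $|A\triangle S|\le r$ lie in one class.
\end{enumerate}
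\end{lemma}
\begin{proof}
Give each element $t=O(\log n)$ independent random signs, and let $y_j(A)$ be the sum of the $j$-th signs over $A$. W.h.p., every set in (ii) satisfies $|y_j(A)-y_j(S)|\le\rho$ for all $j$, where $\rho=O(\sqrt{r\log n})$. Partition $\mathbb R^t$ by a randomly shifted grid of side $w=4Kt\rho$, and classify $A$ by the box containing $y(A)$. The grid cuts the cube $y(S)+[-\rho,\rho]^t$ with probability at most $2t\rho/w=1/(2K)$. This proves (ii).

A sum of $x$ random signs takes any given value with probability at most $1/\sqrt x$. So if $|A\triangle A'|>K^3r$, then $|y_j(A)-y_j(A')|\le w$ holds with probability at most $(2w+1)/\sqrt{K^3r}\le1/2$, independently for each $j$. This proves (i).
\end{proof}

\section{Parallel Local Cuts and Growth}\label{sec:local}

\subsection{Local Cuts}

We first adapt shrink-wrapping \cite{Qua} to unit vertex capacities. The idea of adding artificial sinks goes back to \cite{CLNPQS}. To \emph{mark a network $D$ at rate $\eta\le1$}, attach to each inner vertex $v$ an independent $\mathrm{Bin}(\mu(v),\eta)$ number of new private sinks, called \emph{marks}. Denote the result by $D^+$, the number of marks attached to $X$ by $z(X)$, and put $g=f_{D^+}=f+z$. The \emph{closure} $R_u$ is the minimal minimizer of $g$ over the sets containing $u$.

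\begin{lemma}\label{lem:closure}
Let $\pi=\tO(d)$ be a positive integer, and say that $u$ \emph{succeeds} if $g(R_u)<\pi$. W.h.p., every successful $u$ has $\mu(R_u)=O(\pi\log n/\eta)$.

If $|T|\pi/\eta=\tO(n)$, it is cheap to find all successful $u\in T$ and their closures. For each of them there are disjoint paths in $D^+-R_u$, one from each vertex of $N_{D^+}(R_u)$ to a sink, and it is cheap to list the first $\lceil1/\eta\rceil$ vertices of all these paths.
\end{lemma}
\begin{proof}
For $T'\subseteq U$, let $A(T')$ be the minimal minimizer of $\phi_{T'}(X)=g(X)-\pi|X\cap T'|$ over all sets of inner vertices, including the empty set. Then $A(\{u\})$ is $R_u$ if $u$ succeeds, and is empty otherwise.

\emph{Size.} Let $A=A(T')$ and $k=\pi|T'|$. Comparison with the empty set gives $g(A)\le k$. By minimality, all of $A$ is reachable inside $A$ from $A\cap T'$. Hence $A$ is determined by the two sets $A\cap T'$ and $N_D(A)$, each of size at most $k$. There are $n^{O(k)}$ sets determined in this way, and this family does not depend on the marks. A set of weight at least $ck\log n/\eta$ has at most $k$ marks with probability $n^{-\Omega(ck)}$. A union bound shows that w.h.p.\ $\mu(A(T'))=O(\pi|T'|\log n/\eta)$ for all $T'$.

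\emph{Monotonicity.} Let $T''\subseteq T'$, $A=A(T')$ and $B=A(T'')$. By submodularity,
\[\phi_{T''}(B)-\phi_{T''}(A\cap B)\ge\phi_{T''}(A\cup B)-\phi_{T''}(A)\ge\phi_{T'}(A\cup B)-\phi_{T'}(A)\ge0.\]
Thus $A\cap B$ also minimizes $\phi_{T''}$, and so $B\subseteq A$.

\emph{Algorithm.} A successful vertex has out-degree at most $|R_u|+\pi=O(\pi\log n/\eta)$ in $D^+$. Discard the terminals of larger out-degree, and split the rest recursively into halves. At a node $T'$ of the recursion, compute $A(T')$ inside the set $A'$ found at its parent. At the root, $A'$ is the set of all inner vertices. For this computation, join each $v\in A'$ to $N_{D^+}[v]$, add $\pi$ left twins of each terminal in $A'\cap T'$, and apply Lemma~\ref{lem:prim}(c). A minimizer contains all or none of a set of twins, so this minimizes $\phi_{T'}$.

On each of the $O(\log n)$ levels, the sets $A'$ have total weight $\tO(n)$. The twins add $\pi|T|=\tO(n)$ vertices and $\pi\cdot\tO(|T|\pi/\eta)=\tO(m)$ edges.

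\emph{Paths.} For a node with set $A$ and parent set $A'$, compute disjoint paths from $N_{D^+}(A)$ to $N_{D^+}(A')$ that lie in $A'\sm A$ except for their last vertices. There are $g(A)$ such paths. Otherwise Menger's theorem would give a set $X\supseteq A$ with $g(X)<g(A)$, contradicting the optimality of $A$. For a terminal $u$, concatenate these families from its leaf up to the root. The layers $A'\sm A$ are disjoint, so the resulting paths are disjoint. Each consists of $O(\log n)$ stored pieces, and the requested prefixes have total length $O(|T|\pi/\eta)$.
\end{proof}

\begin{corollary}[Local sets]\label{cor:local}
Let $\sigma\ge1$, and let $K\le\Delta\le d$ and $\theta=O(\Delta\log n)$ be integers. There is a random family of sets $X_u$, one for each inner vertex, that w.h.p.\ has these properties.
\begin{enumerate}[(i),nosep]
\item If $X_u\ne\emptyset$, then $u\in X_u$, all of $X_u$ is reachable from $u$, $f(X_u)\le\theta+\Delta$, and $\mu(X_u)\le K\sigma$.
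\item If $u$ lies in a set $Y$ with $\mu(Y)\le\sigma$ and $f(Y)\le\theta$, then $X_u\ne\emptyset$.
\end{enumerate}
For any $T$ with $|T|\sigma=\tO(n)$, it is cheap to compute $X_u$ for all $u\in T$. The family does not depend on $T$.
\end{corollary}
\begin{proof}
Suppose $\sigma\le\Delta$. Put $X_u=\{u\}$ if $\mu(u)\le\sigma$ and $|N(u)|\le\theta+\Delta$, and $X_u=\emptyset$ otherwise. Property (ii) holds because $|N(u)|\le|Y|+f(Y)$.

Suppose $\sigma>\Delta$. Use Lemma~\ref{lem:closure} with $\eta=\Delta/(2\sigma)$ and $\pi=\theta+\Delta+1$. Put $X_u=R_u$ if $u$ succeeds, and $X_u=\emptyset$ otherwise. Then $\mu(X_u)=O(\sigma\log^2n)$. For (ii), fix one set $Y$ for each $u$ before marking. W.h.p.\ $z(Y)\le\Delta$, so $u$ succeeds.
\end{proof}

\subsection{Hitting and Covering Almost Closed Sets}

Fix an integer $\Delta$ with $K\le\Delta\le d$. Put $J=\lceil\log_2\mu(U)\rceil$ and
\[\theta_j=(4(J-j)+1)\Delta\qquad(0\le j\le J).\]
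Let $M$ be a set with $f(M)\le\Delta$. A \emph{$j$-witness} for $u\in M$ is a set $Y$ with $u\in Y\subseteq M$, $\mu(Y)\le2^j$ and $f(Y)\le\theta_j$. The \emph{level} $j(u)$ is the least $j$ for which a witness exists. It is well defined, since $M$ is a $J$-witness.

A family of sets $X_{u,j}$ is a \emph{system for $M$} if $u\in X_{u,j}$ and $f(X_{u,j})\le\theta_j+3\Delta$ whenever $u$ has a $j$-witness. The local sets with parameters $(\sigma,\theta)=(2^j,\theta_j)$ form a system w.h.p. To \emph{sample} a system, select each pair $(u,j)$ independently with probability $\min\{1,K\mu(u)/2^j\}$. For each $j$, w.h.p.\ $\tO(n/2^j)$ pairs are selected, so it is cheap to compute the selected local sets.

\begin{lemma}\label{lem:sample}
Let $B$ be the union of the sets sampled from a system for $M$. W.h.p., every nonempty $Y\subseteq M\sm B$ satisfies:
\begin{enumerate}[(i),nosep]
\item the vertices $u\in Y$ with $\mu(X_{u,j(u)}\cap Y)\le2^{j(u)-1}$ have total weight at least $\mu(Y)/2$;
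\item $f(Y)>\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p(w)$ be the sum of $\mu(u)/2^j$ over the pairs with $w\in X_{u,j}$. W.h.p.\ $B$ contains every $w$ with $p(w)>1/4$. On this event every $Y\subseteq M\sm B$ satisfies
\[\sum_{u\in Y}\mu(u)\,\frac{\mu(X_{u,j(u)}\cap Y)}{2^{j(u)}}\le\sum_{w\in Y}\mu(w)p(w)\le\frac{\mu(Y)}4,\]
which gives (i). Take a vertex $u$ as in (i), and let $j=j(u)$. Since $u\in X_{u,j}\cap Y$, we have $j\ge1$. If $f(Y)\le\Delta$, then $f(X_{u,j}\cap Y)\le\theta_j+4\Delta=\theta_{j-1}$. So $X_{u,j}\cap Y$ would be a $(j-1)$-witness for $u$, a contradiction.
\end{proof}

\begin{lemma}[Growth]\label{lem:grow}
For $K\le\Delta\le d$, a cheap procedure $\Grow(D,\Delta)$ returns a set of inner vertices $A=X_1\cup X_2\cup\cdots$ such that:
\begin{enumerate}[(i),nosep]
\item each $X_i$ has $O(\Delta\log n)$ out-neighbors outside $X_1\cup\dots\cup X_{i-1}$;
\item any fixed set $M$ with $f(M)\le\Delta$ is contained in $A$ w.h.p.
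\end{enumerate}
\end{lemma}
\begin{proof}
Repeat the following step $O(\log^2n)$ times. Sample the system of local sets of the current network, append the sampled sets to the sequence, and delete their union $B$ from the network. Property (i) follows from Corollary~\ref{cor:local}(i).

For (ii), replace $M$ by $M\sm B$ after each step. This preserves $f(M)\le\Delta$, and no level increases. Apply Lemma~\ref{lem:sample}(i) to $Y=M\sm B$. For each $u$ described there, the set $(X_{u,j(u)}\cap M)\sm B$ has at most $\theta_{j(u)}+4\Delta$ out-neighbors in the new network, so the level of $u$ drops. Hence the potential $\sum_{u\in M}\mu(u)(j(u)+1)$ falls by at least $\mu(M)/2$. This is at least a $1/(2J+2)$ fraction of its value, so it reaches zero within $O(\log^2n)$ steps.
\end{proof}

\section{A Schematic Reduction for Vertex Connectivity}\label{sec:scheme}

In this section and the next, fix an optimal solution $L$ of Min-Neighbor. Let $\ell$ be the power of two with $\ell/2<\mu(L)\le\ell$. The algorithm tries all $O(\log n)$ possible values of $\ell$.

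\begin{definition}
A \emph{state} $(D,Q)$ consists of a network $D$ with inner vertex set $U$ and a set $Q$ of its sinks. We require that $D$ has the same out-degrees as $D_0$ and that $f_D\ge f_{D_0}$. The state is \emph{$h$-good} if $f_D(L)=\lambda$ and $|N_D(L)\sm Q|\le h$.
\end{definition}

We always write $S=N_D(L)$ for the current network. In a good state $L$ minimizes $f_D$ over nonempty sets, so \eqref{eq:key} and \eqref{eq:close} apply.

\subsection{Operations on States}

\begin{lemma}[Regrouping]\label{lem:regroup}
Suppose we are given a state, a partition of $U$ into \emph{cells}, and for each cell a vertex set called its \emph{anchor}. Suppose that the anchors have total size $\tO(m)$. It is cheap to compute a new state with the following property. If $f_D(L)=\lambda$ and $L$ lies in one cell, with anchor $A$, then the new state is $|A\triangle S|$-good.
\end{lemma}
\begin{proof}
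Form a bipartite graph with left side $U$. Each cell $C$ receives its own right copies of the vertices of $N[C]$, and $u\in C$ is joined to the copies of $N[u]$. Let $M_0$ match every $u$ to its own copy. Let $M_1$ be a maximum matching that avoids, in each cell, the copies of the anchor.

We combine them into a matching $M$ that covers $U$ and every right vertex covered by $M_1$, as in the Mendelsohn--Dulmage theorem \cite{MD}. Start from $M_0$, and switch to $M_1$ on each path of $M_0\triangle M_1$ that ends at a right vertex covered only by $M_1$. The other end of such a path is also on the right, since $M_0$ covers $U$. Thus $U$ stays covered.

Identify each $u$ with its partner in $M$, direct the other edges from left to right, and make the unmatched right vertices sinks. This gives a network $D'$ with the same out-degrees, and
\[f_{D'}(X)=|\Gamma(X)|-|X|=\sum_C f_D(X\cap C)\ge f_D(X).\]
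Equality holds if $X$ lies in one cell. Let $Q'$ be the set of unmatched anchor copies.

Let $C$ be the cell containing $L$. The number of copies of $A$ that $M$ uses in this cell is at most the number of vertices of $C$ missed by $M_1$. By the deficiency form of Hall's theorem, that number is
\[\max_{X\subseteq C}\bigl(|X|-|N[X]\sm A|\bigr)\le\max\{0,|A|-\lambda\}\le|A\sm S|.\]
So at least $|A\cap S|-|A\sm S|$ copies of vertices of $A\cap S$ belong to $N_{D'}(L)\cap Q'$. It follows that $|N_{D'}(L)\sm Q'|\le|A\triangle S|$.
\end{proof}

\begin{lemma}\label{lem:near}
Let $(D,Q)$ be $h$-good. Mark $D-Q$ at any rate, and let $R_s$ be the closure there of a vertex $s\in L$. Then $g(R_s)\le h+z(L)$ and $f_D(R_s\cap L)\le\lambda+z(L)$.
\end{lemma}
\begin{proof}
We have $g(R_s)\le g(L)=|S\sm Q|+z(L)$. Since $g(R_s\cup L)\ge g(R_s)$, submodularity gives $g(R_s\cap L)\le g(L)$. Finally, the out-neighbors of $R_s\cap L$ in $Q$ all belong to $S\cap Q$.
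\end{proof}

The main step is the following lemma, proved in Section~\ref{sec:round}. A \emph{candidate} is a nonempty subset of $U$ that the algorithm records as a possible answer.

\begin{lemma}[One round]\label{lem:round}
Let $h$ be a power of two with $K^8\le h\le\min\{d,K^4\ell\}$, and let $T\subseteq U$ satisfy $|T|\ell=\tO(n)$. A cheap procedure $\Round(D,Q,T,h)$ returns candidates, a new state, and a set of \emph{nominees} in $U$ of expected size at most $3|T|/K$. If $(D,Q)$ is $h$-good and $T\cap L\ne\emptyset$, then with probability $1-O(\log n/K)$ at least one of the following holds:
\begin{enumerate}[(a),nosep]
\item some candidate is optimal;
\item some nominee lies in $L$;
\item the new state is $(h/2)$-good.
\end{enumerate}
\end{lemma}

\subsection{The Reduction}

\paragraph{The Schematic Algorithm.}
Put each $u\in U$ into $T$ independently with probability $\min\{1,K\mu(u)/\ell\}$. While $T\ne\emptyset$, perform the following \emph{pass}.
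\begin{enumerate}
\item Set $(D,Q)=(D_0,\emptyset)$ and $h=\min\{d,K^4\ell\}$. If $h<d$, apply Lemma~\ref{lem:hash} to the sets $N(u)$ with $r=2\ell$. Then regroup, with the classes as cells and the neighborhood of any member as the anchor.
\item While $h\ge K^8$, run $\Round(D,Q,T,h)$, move to the new state, and halve $h$.
\item Apply Lemma~\ref{lem:closure} to $D-Q$ and $T$, with $\eta=1/(K\ell)$ and $\pi=h+1$. For each successful $s$, record the set returned by $\Test(s,R_s)$ in $D$ as a candidate.
\item Let $T'$ be the set of all nominees of this pass. If $|T'|>|T|/2$, stop. Otherwise set $T=T'$.
\end{enumerate}
Return the candidate with the smallest value of $f_{D_0}$.

\begin{lemma}\label{lem:mn}
Min-Neighbor can be solved w.h.p.\ by a cheap algorithm.
\end{lemma}
\begin{proof}
Initially, w.h.p.\ $|T|\ell=\tO(n)$ and $T\cap L\ne\emptyset$. There are $O(\log n)$ passes with $O(\log n)$ rounds each, so the algorithm is cheap.

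Consider a pass in which $T$ meets $L$. After Step 1 the state is $h$-good with probability $1-O(1/K)$. If $h=d$, this holds because $\lambda\le d$. Otherwise \eqref{eq:close} and Lemma~\ref{lem:hash} put $L$ in one cell whose anchor differs from $S$ in at most $2\ell(K^3+1)\le h$ vertices, and Lemma~\ref{lem:regroup} applies.

By Lemma~\ref{lem:round}, except with probability $O(\log^2n/K)$, Step 2 finds an optimal candidate, nominates a vertex of $L$, or ends in an $h$-good state. In the last case, $L$ receives no mark in Step 3 with probability at least $1-1/K$. Lemma~\ref{lem:near} then shows that Step 3 finds an optimal candidate. By Markov's inequality, Step 4 stops with probability $O(\log n/K)$.

The failure probabilities over all passes sum to $O(\log^3n/K)\le1/2$. If no failure occurs, $T$ meets $L$ until an optimal candidate has been found. Since $T$ eventually becomes empty, one is found. We repeat the whole algorithm $O(\log n)$ times.
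\end{proof}

\section{One Round of the Reduction (Proof of Lemma~\ref{lem:round})}\label{sec:round}

Put $\delta=h/K^7$, so that $K\le\delta\le\ell$. The round performs all four steps below. Their cost bounds hold for every state. For their other guarantees, we assume that the state is $h$-good and that $T\cap L\ne\emptyset$. All nominations are made independently.

\subsection{Cores}

We first move the terminals so that they lie in sets with small boundary and small overlap. A \emph{core} is a pair $(s,C)$ with $s\in C\subseteq U$, $\mu(C)\le K\ell$ and $|N(C)\sm Q|\le K^2h$. We call $s$ its \emph{root}.

\begin{lemma}\label{lem:cores}
It is cheap to compute a list of at most $|T|$ cores, with every vertex in at most $K^5$ of them, while nominating at most $|T|/K$ vertices in expectation. With probability $1-O(\log n/K)$, some root or some nominee lies in $L$.
\end{lemma}
\begin{proof}
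Throughout this proof we work in $D-Q$, where $f(L)\le h$. Let $T_0=T$. For $j=0,\dots,\log_2\ell$, put $\sigma_j=\ell/2^j$ and compute the local sets $X_u$ for $u\in T_j$, with $(\sigma,\theta,\Delta)=(\sigma_j,(2j+1)h,h)$. Let $Z_j$ consist of the vertices that lie in more than $K^4$ of these sets. For each $u\in T_j$ with $X_u\ne\emptyset$, do the following.
\begin{enumerate}[nosep]
\item Nominate each $v\in X_u$ with probability $\mu(v)/(K^3\sigma_j)$.
\item If $u\in Z_j$, put $u$ into $T_{j+1}$.
\item If $u\notin Z_j$, run $\Test(u,X_u\sm Z_j)$ to obtain a set $C$ and $f(C)$ paths. If $f(C)\le K^2h$, output the core $(u,C)$. Otherwise choose one path uniformly, and put its last vertex into $T_{j+1}$ if that vertex lies in $Z_j$.
\end{enumerate}
Each member of $T_j$ yields at most one core or one member of $T_{j+1}$, but not both. So $|T_j|\le|T|$, and there are at most $|T|$ cores. The cores from step $j$ avoid $Z_j$, which bounds the overlap. Each step nominates at most $|T|/K^2$ vertices in expectation.

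Call step $j$ \emph{active} if some $u\in T_j$ lies in a set $Y\subseteq L$ with $\mu(Y)\le\sigma_j$ and $f(Y)\le(2j+1)h$. Step 0 is active. In an active step, w.h.p.\ $X_u\ne\emptyset$. If $u$ becomes a root, we are done.

Otherwise we claim that, with probability at least $1-1/K$, the set $T_{j+1}$ receives a vertex $v\in L\cap Z_j$. This is clear if $u\in Z_j$. If not, there are more than $K^2h$ disjoint paths. At most $h$ of them end outside $L$, and at most $f(X_u)\le(2j+2)h$ end outside $Z_j$. The claim follows because $2j+3\le K$.

Suppose that some computed set $X_{u'}\ni v$ has $\mu(X_{u'}\cap L)\le\sigma_j/2$. Then $\sigma_j\ge2$ and $f(X_{u'}\cap L)\le(2j+3)h$, so step $j+1$ exists and is active. If there is no such set, more than $K^4$ sets meet $L$ in weight above $\sigma_j/2$. The expected number of nominations in $L$ is then at least $K/2$, so w.h.p.\ one occurs. The lemma follows by a union bound over the steps.
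\end{proof}

\subsection{Seeds}

\paragraph{Routes.}
Apply Lemma~\ref{lem:closure} to $D-Q$ and the roots, with $\eta=\delta/(2\ell)$ and $\pi=h+\delta+1$. From now on, $D^+$ denotes $D$ with these marks. Discard every core whose root does not succeed. For each remaining root $s$, run $\Test(s,R_s)$ in $D$ and record the result as a candidate. Let $\hat\lambda\ge\lambda$ be the least value of $f_D$ among these candidates, or $\infty$ if there is none.

The test gives at least $\lambda$ disjoint paths from $N(s)$ to $N(R_s)$. Extend each one that ends outside $Q$ by the corresponding path of Lemma~\ref{lem:closure}. We call the results the \emph{routes} of $s$. They are disjoint paths from $N(s)$ to sinks of $D^+$. The algorithm lists only the first $2\ell/\delta$ vertices of each extension.

\paragraph{Tails.}
Let $(s,C)$ be a core. From the listed part of each route of $s$, delete the last vertex if it is a mark or lies in $Q$, and delete the longest prefix contained in $C$. What remains, if nonempty, is a \emph{tail} of the core. It starts in $N(C)\sm Q$. In addition, each vertex of $N(C)\sm Q$ forms a one-vertex tail. A core therefore has at most $2K^2h$ tails, of total length $\tO(\ell)$.

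To \emph{cut} a path at a set $H$ means to keep only the part before its first vertex in $H$.

\begin{lemma}\label{lem:cong}
Given $p$ paths of total length $\tO(m)$ and a positive integer $b=\tO(1)$, it is cheap to find a set $H$ of size $O(p\log n/b)$ such that, after cutting all paths at $H$, every vertex lies on $O(b\log n)$ of them.
\end{lemma}
\begin{proof}
Divide each path into a settled prefix, an open segment, and a remainder that is empty or begins with a vertex of $H$. Initially the whole path is open. A phase considers the first half, rounded up, of every open segment. All paths start the phase unassigned.

For each vertex $v$, arrange the unassigned paths whose first half contains $v$ into as many disjoint groups of size $b$ as possible. Among all groups, find a maximal collection in which no two share a path. Luby's algorithm \cite{Luby} does this in $O(\log n)$ rounds, each with work near-linear in the total size of the groups. For each chosen group, add its vertex $v$ to $H$ and assign its paths to $v$.

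By maximality, every group loses a path. So if $v$ lay on at least $b$ unassigned first halves, their number falls by a fraction of at least $1/(2b)$. After $O(b\log n)$ repetitions, every vertex lies on fewer than $b$ of them. Now settle the first halves of the unassigned paths. For a path assigned to $v$, move everything from $v$ onward into the remainder.

A phase halves all open segments, adds at most $p/b$ vertices to $H$, and settles each vertex on fewer than $b$ paths. After $O(\log n)$ phases nothing is open.
\end{proof}

Apply Lemma~\ref{lem:cong} to the tails with $b=K^{12}$, and cut them at $H$. From now on, ``tail'' means a nonempty cut tail. We have $|H|\le\delta|T|/K^2$, and every vertex lies on at most $K^{13}$ tails. Nominate each inner vertex of $H$ with probability $K/\delta$. For each tail, nominate its last vertex, if inner, with probability $1/(2K^3h)$. Each of these two rules nominates at most $|T|/K$ vertices in expectation.

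The \emph{seeds} of a core $(s,C)$ are its tails, together with a one-vertex path for each vertex of $C\sm H$. Put
\[F=Q\cup H,\qquad S'=S\sm F,\qquad k=|S'|\le h.\]
All seeds avoid $F$. Call the round \emph{quiet} if all of the following hold:
\begin{itemize}[nosep]
\item some core $(s^*,C^*)$ from Lemma~\ref{lem:cores} has $s^*\in L$;
\item $z(L)\le\delta$ and $|H\cap L|\le\delta$;
\item at most $2K^4h$ tails end in $L$.
\end{itemize}
W.h.p.\ $z(L)\le\delta$. If $|H\cap L|>\delta$, or if more than $2K^4h$ tails end in $L$, then w.h.p.\ a vertex of $L$ is nominated. Together with Lemma~\ref{lem:cores}, this shows that with probability $1-O(\log n/K)$ either outcome (b) holds or the round is quiet.

For the rest of the section we assume that the round is quiet. By Lemma~\ref{lem:near}, the root $s^*$ succeeds and
\begin{equation}\label{eq:est}
\lambda\le\hat\lambda\le\lambda+\delta.
\end{equation}

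\begin{claim}\label{cl:own}
There is a set $S_1\subseteq S'$ with $|S_1|\ge k-3\delta$ whose vertices lie on distinct seeds of $(s^*,C^*)$. Moreover, the seeds of this core contain at most $\delta$ arcs $(a,b)$ with $a\notin L$ and $b\in N[L]$.
\end{claim}
\begin{proof}
Each route of $s^*$ has a first vertex outside $L$, which we call its \emph{exit}. The exits are at least $\lambda$ distinct vertices of $N_{D^+}(L)$. This set has size at most $\lambda+\delta$, so at most $\delta$ of its vertices are not exits.

Consider an exit $b\in S'$. If $b\in C^*$, it forms a one-vertex seed. Otherwise it lies on the tail of its route, unless the route meets $H\cap L$ before $b$ or the listed part ends before $b$. The first exception affects at most $\delta$ routes. A route affected by the second has at least $2\ell/\delta$ vertices in $L$, so there are at most $\delta$ of these as well. This proves the first statement.

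Given an arc $(a,b)$ as in the second statement, follow its route from $b$, inclusive, to the first vertex outside $L$. That vertex is in $N_{D^+}(L)$, and it is not an exit because $a$ precedes it. Different arcs give different vertices.
\end{proof}

\subsection{Labeling by Cores}

\begin{lemma}\label{lem:private}
There is a cheap procedure that w.h.p.\ finds an optimal candidate if the round is quiet and $k>K\delta$.
\end{lemma}
\begin{proof}
\emph{Algorithm.} Run $K^{22}$ independent trials. In a trial, choose each core independently with probability $K^{-21}$, and give the chosen cores distinct identifiers of $O(\log n)$ bits. A vertex lies on at most $K^{13}+K^5$ seeds, and on at most three from any one core. So w.h.p.\ it lies on $O(\log n)$ seeds of chosen cores.

For each bit position $i$, color a chosen core and its seeds \emph{red} if its $i$-th bit is 1, and \emph{blue} otherwise. Create a new sink $t_P$ for each blue seed $P$. For $b\in F$ put $\varphi(b)=\emptyset$. For $b\notin F$, let $\varphi(b)$ consist of
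\begin{itemize}[nosep]
\item the predecessors of $b$ on red seeds;
\item the sinks $t_P$ of the blue seeds $P$ containing $b$;
\item the vertex $b$ itself, if it lies on no red seed.
\end{itemize}
Let $D_i$ be the network in which each $u\in U$ has arcs to $\varphi(N[u])\sm\{u\}$. Then
\[N_{D_i}(X)=\varphi(N[X])\sm X,\]
and $u$ has out-degree $O(|N[u]|\log n)$. Give a vertex the $i$-th bit 1 exactly if it belongs to $\Grow(D_i,5\delta)$.

For each chosen core $(s,C)$, let $R$ be the set of vertices whose bits spell its identifier. If $s\in R$, record the result of $\Test(s,R)$ in $D$ as a candidate. These sets $R$ are disjoint, so the trial is cheap. It remains to show that in some trial all of $L$ receives the identifier of $(s^*,C^*)$.

\emph{Some trial has little interference.} An \emph{entry} of a seed $P$ is a vertex $b\in N[L]$ on $P$ that has no predecessor on $P$, or whose predecessor is outside $L$. Entries of different seeds are counted separately. We call all entries \emph{visible}, except those at vertices of $L$ on the one-vertex seeds coming from $C\sm H$.

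Map each entry of a tail to the first vertex in $S'$ from that entry onward. If there is none, map it to the last vertex of the tail, which then lies in $L$. On each tail this map is injective. Hence the tails have at most $K^{13}h+2K^4h$ entries. There are at most $K^5h$ other visible entries, so the total is at most $2K^{13}h=2K^{20}\delta$.

A core $(s,C)$ with $C\cap L\ne\emptyset$ has at least $\delta$ visible entries. Indeed, by \eqref{eq:key}, the set $C\cap L$ has at least $k-\delta\ge\delta$ out-neighbors in $(L\sm H)\cup S'$. Each lies in $N(C)\sm F$ or in $C\cap S'$, so it is a visible entry of a one-vertex seed.

By Markov's inequality, with probability at least $K^{-21}/2$ the core $(s^*,C^*)$ is chosen and the other chosen cores have fewer than $\delta$ visible entries in total. W.h.p.\ this happens in some trial, which we now fix. None of the other chosen cores meets $L$, so their seeds have fewer than $\delta$ entries of any kind. Fix a bit position $i$.

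\emph{Case 1: $(s^*,C^*)$ is red.} We count the vertices of $N_{D_i}(L)$. By Claim~\ref{cl:own}, at most $3\delta$ vertices of $S'$ lie on no red seed, and the seeds of $(s^*,C^*)$ contribute at most $\delta$ predecessors outside $L$. Every other predecessor outside $L$, and every sink $t_P$, can be charged to a different entry of another chosen core. Thus $f_{D_i}(L)\le5\delta$. By Lemma~\ref{lem:grow}(ii), w.h.p.\ all of $L$ receives the bit 1.

\emph{Case 2: $(s^*,C^*)$ is blue.} Suppose that some set in the growth sequence meets $L$. Let $X$ be the first such set, and put $Y=X\cap L$. Earlier sets contain no sink and no vertex of $L$. By Lemma~\ref{lem:grow}(i), the number of vertices of $N_{D_i}(X)$ that are sinks or lie in $L$ is therefore at most $\theta=O(\delta\log n)$.

By \eqref{eq:key}, $N(Y)$ contains at least $k-3\delta$ vertices $b\in L\cup S_1$. They are of four kinds.
\begin{enumerate}
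\item $b\in S_1$. These vertices give distinct sinks $t_P\in N_{D_i}(X)$, so there are at most $\theta$.
\item $b\in L\cap H$. There are at most $\delta$.
\item $b\in L\sm H$ lies on no red seed. Then $b\in N_{D_i}(X)$, so there are at most $\theta$.
\item $b\in L$ lies on a red seed $P$. Walk backward along $P$ from $b$ for as long as the predecessor lies in $Y$, and stop at $b'\in Y\cup\{b\}$. The pair $(P,b')$ determines $b$. If $b'$ is not an entry of $P$, its predecessor $a$ lies in $L\sm X$. Since $b'\in N[X]$, we then have $a\in N_{D_i}(X)$. There are fewer than $\delta$ red entries, and each $a$ lies on $O(\log n)$ red seeds. So there are at most $\delta+O(\theta\log n)$ vertices of this kind.
\end{enumerate}
Summing gives $k=O(\delta\log^2n)$, which contradicts $k>K\delta$. Hence all of $L$ receives the bit 0.
\end{proof}

\subsection{Labeling by Neighborhoods}

\begin{lemma}\label{lem:shared}
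There is a cheap procedure that returns a new state. If the round is quiet and $k\le K\delta$, this state is $(h/2)$-good with probability $1-O(1/K)$.
\end{lemma}
\begin{proof}
Let $D_F$ be $D$ with all arcs entering $F$ deleted. Its cut function is $f_F(X)=|N(X)\sm F|$. Put $\Delta=K^2\delta$, so that $f_F(L)=k\le\Delta$. Use the thresholds $\theta_j$ of Section~\ref{sec:local} for this $\Delta$, and put $c=4J+4$.

\emph{Base sets.} Let $R_{u,j}$ be the local sets of $D_F$ with parameters $(2^j,\theta_j,\Delta)$. If $R_{u,j}\ne\emptyset$, let $X$ be the minimal minimizer of $cf_F+f$ subject to $u\in X\subseteq R_{u,j}$. Put $X_{u,j}=X$ if
\begin{equation}\label{eq:accept}
f_F(X)\le\theta_j+3\Delta\qquad\text{and}\qquad f(X)\le\hat\lambda+K\Delta.
\end{equation}
In all other cases put $X_{u,j}=\emptyset$.

All of $R_{u,j}$ is reachable from $u$ in $D_F$, so $R_{u,j}\cap F\subseteq\{u\}$. Up to an additive constant, the objective is therefore
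\[(c+1)|N[X]\sm F|+|N[X]\cap F|-(c+1)|X|.\]
To minimize it, take the bipartite graph of $\Test(u,R_{u,j})$, replace each left vertex and each right vertex outside $F$ by $c+1$ twins, and apply Lemma~\ref{lem:prim}(c).

W.h.p.\ the sets $X_{u,j}$ form a system for $L$ in $D_F$. To see this, suppose that $u\in L$ has a $j$-witness, so $R_{u,j}\ne\emptyset$. Put $t=\theta_j+2\Delta$. The set $Y=R_{u,j}\cap L$ has $f_F(Y)\le t$. Its out-neighbors in $F$ lie in $S\cup(H\cap L)$, so $f(Y)\le t+\lambda+\delta$. Since $t+\delta\le c\Delta$, the minimizer $X$ satisfies
\[cf_F(X)+(f(X)-\lambda)\le ct+t+\delta\le c(t+\Delta).\]
Both terms on the left are nonnegative, and $c(t+\Delta)\le c^2\Delta\le K\Delta$. So \eqref{eq:accept} holds.

Sample this system, computing only the sampled sets. Call the nonempty ones \emph{base sets}, and let $B$ be their union. The base sets have total weight $\tO(n)$. By Lemma~\ref{lem:sample}(ii), w.h.p.
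\begin{equation}\label{eq:hit}
f_F(Y)>K^2\delta\qquad\text{for every nonempty }Y\subseteq L\sm B.
\end{equation}
In particular, $B$ meets $L$.

\emph{A base set that meets $L$ approximates $S$.} Let $X=X_{u,j}$ be such a set. Then $X\cap L$ has at least $\lambda$ out-neighbors. At most $f_F(X)+\delta$ of them lie in $L$, and at most $k$ lie in $S'$. The others lie in $S\cap F$, and all of these except possibly $u$ belong to $N(X)$. Hence $|S\sm N(X)|=O(\Delta\log n)$. By \eqref{eq:est} and \eqref{eq:accept},
\[|N(X)\triangle S|=f(X)-\lambda+2|S\sm N(X)|\le 2K\Delta=:r.\]
Apply Lemma~\ref{lem:hash} with this $r$ to the neighborhoods of all base sets. Give the classes distinct identifiers of $O(\log n)$ bits, and label each vertex of $B$ with the class of any base set containing it. With probability at least $1-1/K$, all vertices of $B\cap L$ receive the same label $a^*$. Assume that they do.

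\emph{Spreading the labels.} For each bit position $i$, form a network $D_i$ from $D_F$. Delete the vertices of $B$ whose $i$-th bit is 1, and turn the other vertices of $B$ into sinks. Give a vertex of $U\sm B$ the $i$-th bit 1 exactly if it belongs to $\Grow(D_i,K\delta)$.

If the $i$-th bit of $a^*$ is 1, then $N_{D_i}(L\sm B)\subseteq S'$. So w.h.p.\ all of $L\sm B$ receives the bit 1.

If the bit is 0, suppose that $X$ is the first set in the growth sequence that meets $L$. By \eqref{eq:hit}, $X\cap L$ has more than $K^2\delta-k$ out-neighbors in $L\sm F$. None of them was deleted, and none lies in $X$ or in an earlier set. But Lemma~\ref{lem:grow}(i) allows only $O(K\delta\log n)$ such out-neighbors, a contradiction. So all of $L\sm B$ receives the bit 0.

\emph{The new state.} Let the cells be the sets of vertices with equal labels. If the label of a cell names a class, take the neighborhood of any base set in that class as its anchor. Otherwise take the empty anchor. We have shown that $L$ lies in the cell labeled $a^*$. Its anchor differs from $S$ in at most $(K^3+1)r\le4K^6\delta\le h/2$ vertices. Lemma~\ref{lem:regroup} now gives the new state.
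\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Construct the cores and seeds, and run the procedures of both Lemma~\ref{lem:private} and Lemma~\ref{lem:shared}. The three nomination rules give at most $3|T|/K$ nominees in expectation. With probability $1-O(\log n/K)$, either (b) holds or the round is quiet. In a quiet round, Lemma~\ref{lem:private} gives (a) if $k>K\delta$, and Lemma~\ref{lem:shared} gives (c) otherwise.
\end{proof}

\section{Reductions Between Problems and Proofs of Main Theorems}

\paragraph{From vertex connectivity to Min-Neighbor.}
We use the sink sampling of \cite{BJMY}, which works equally well in digraphs. Let $(L,S,R)$ be a minimum vertex cut of $G$, of size $\kappa$. We run everything on both $G$ and its reverse, so we may assume $|R|\ge|L|$. Let $\gamma\ge\kappa$ be the minimum in-degree. Then $|R|\ge(n-\gamma)/2$, so w.h.p.\ a sample of $O(n\log n/(n-\gamma))$ vertices meets $R$.

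For a sampled vertex $t$, let $U_t$ be the set of vertices other than $t$ that have no arc to $t$. Let $D_t$ be the network with inner vertex set $U_t$ and all arcs of $G$ that start in $U_t$. For every nonempty $X\subseteq U_t$, the set $N(X)$ separates $X$ from $t$ in $G$. If $t\in R$, then $L\subseteq U_t$. Hence the disjoint union $D_0$ of these networks has $\lambda=\kappa\le m/n\le d$. An optimal set, restricted to any $D_t$ that it meets, gives a minimum cut.

Since $|U_t|\le n-\gamma$, the network $D_0$ has $O(n\log n)$ inner vertices. It also has $O(m\log n)$ arcs. Indeed, if $\gamma\le n/2$ there are only $O(\log n)$ networks, and otherwise $m\ge n^2/2$. So the weights $\mu(u)=1+\lfloor|N(u)|/d\rfloor$ satisfy Definition~\ref{def:mn}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows by applying Lemma~\ref{lem:mn} to $D_0$. For the second, join new vertices $s$ and $t$ to the two sides of a bipartite graph. Taking one original edge from each path of a maximum family of internally disjoint s-t paths gives a maximum matching. The bounds now follow from smoothness.
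\end{proof}

\paragraph{Oracles that return only a cut.}
For Theorem~\ref{thm:cut} we follow the two-case framework of \cite{LNPSY,BJMY}, with Lemma~\ref{lem:hash} as the clustering step. We use the parallel isolating cuts lemma.

\begin{lemma}[{\cite[Lemma 6.1]{BJMY}}, after \cite{LNPSY}]\label{lem:iso}
Let $T$ be an independent set of size at least two in an undirected graph with $n'$ vertices and $m'$ edges. Under the hypothesis of Theorem~\ref{thm:cut}, minimum $(v,T\sm\{v\})$-separators for all $v\in T$ can be computed in work $\tO(\Wk(m',n'))$ and depth $\tO(\Dp(m',n'))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
For every sampled $t$ and every power of two $\ell\le2n$, partition $U_t$ by applying Lemma~\ref{lem:hash} to the sets $N(u)$ with $r=2\ell$. W.h.p.\ neighborhoods in one class differ in at most $\Delta=2K^3\ell$ vertices. When $t\in R$ and $\ell/2<|L|\le\ell$, inequality \eqref{eq:close} shows that $L$ lies in one class with probability at least $1-1/K$. For a class $C$, put $m_C=\sum_{v\in C}|N[v]|$. Run the following two procedures in parallel on all classes with $|C|>\ell/2$.

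\emph{First procedure.} Take the edges incident to $C$, and add a vertex $t^*$ adjacent to all of $N(C)$. Sample each vertex of $C$ with probability $1/(10\Delta)$, drop the sampled vertices that have a sampled neighbor, add $t^*$, and apply Lemma~\ref{lem:iso}. After deleting the separator of a sampled vertex $v$, the component of $v$ lies in $C$. So this separator gives a vertex cut of $G$. Repeat the procedure $K^4$ times.

Suppose $L\subseteq C$ and $|S\cap C|\le4\Delta$. With probability $\Omega(K^{-3})$, a sample contains exactly one vertex of $L$ and none of $S$. In that event a minimum cut is found.

\emph{Second procedure.} Run it only if $|C|^2\le2m_C$. Sample $O(|C|\log n/\ell)$ vertices $s\in C$. For each of them, the bipartite graph of $\Test(s,C)$ has at most $2n$ vertices and $O(|C|\Delta)$ edges. It can be built in $\tO(|C|\Delta)$ work, once we have stored $N[v]\sm N[v_0]$ and $N[v_0]\sm N[v]$ for all $v\in C$ and one fixed $v_0\in C$. One s-t cut computation gives a minimum vertex cover of this graph. The left vertices outside the cover minimize $|\Gamma(X)|-|X|$. If $L\subseteq C$, then w.h.p.\ some $s$ lies in $L$, and a minimum cut is found. These instances have $\tO(|C|^2)=\tO(m_C)$ edges in total.

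It remains to check that the second procedure is run when $L\subseteq C$ and $|S\cap C|>4\Delta$. This is the counting argument of \cite[Claim 5.4]{BJMY}. Fix $x\in L$. By \eqref{eq:close}, $x$ misses at most $\ell$ vertices of $S$. So every vertex of $C$ misses at most $2\Delta$ of them, and is adjacent to at least half of $S\cap C$. Also, $x$ has no neighbor in $C\sm N[L]$, so each vertex of $S\cap C$ has at most $\Delta$ neighbors there. Counting the edges between these two sets gives $|C\sm N[L]|\le2\Delta$. Therefore
\[|C|\le\ell+2\Delta+|S\cap C|\le2\kappa.\]
All degrees are at least $\kappa$, so $|C|^2\le2m_C$.

Over all $t$, $\ell$ and $C$, the instances have $\tO(m)$ edges in total and $O(n)$ vertices each. Superadditivity and smoothness bound the work by $\tO(\Wk(m,n))$, and the depth is $\tO(\Dp(m,n))$. Repeating $O(\log n)$ times gives success w.h.p.
\end{proof}

\appendix
\section{Primitives from Bipartite Matching (Proof of Lemma~\ref{lem:prim})}\label{app}

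By taking a disjoint union, it suffices to treat one instance.

\paragraph{(a) Matching with many right vertices.}
We use the vertex reduction of \cite[Appendix B]{AJJST}, which also appears in \cite{BJMY}. Start with an empty set $Z$ of right vertices. Repeat $O(\log n)$ times: find a maximal matching $M'$ that avoids $Z$ \cite{Luby}, and add its right endpoints to $Z$. In the end $|Z|=\tO(n)$, and we call the oracle with the right side restricted to $Z$.

For correctness, suppose that before some step a maximum matching into $Z$ falls short of the optimum by $x$. It then has $x$ disjoint augmenting paths. On each of them, the only right vertex outside $Z$ is the end $b$ of the last edge $ab$. The matching $M'$ covers $a$ or $b$. If it covers $b$ on at least half of the paths, these paths become available. Otherwise it covers $a$ on at least half, and we replace each such edge $ab$ by the edge of $M'$ at $a$. In both cases the shortfall is at least halved.

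\paragraph{(b) Disjoint paths from $A$ to $B$.}
Take the vertices of $A\cap B$ as one-vertex paths and delete them. Delete also the sinks outside $B$. Create a left copy of each remaining vertex outside $B$, and a right copy of each one outside $A$. Join the left copy of $u$ to the right copy of $v$ if $(u,v)$ is an arc or $u=v$. Let $I$ be the matching formed by the edges with $u=v$. Its augmenting paths correspond to the $A$-$B$ paths whose interior avoids $A\cup B$. So for a maximum matching $M$, the augmenting paths in $M\triangle I$ form a maximum family. We extract them by pointer jumping.

\paragraph{(c) The minimal minimizer.}
Compute a maximum matching. Form a digraph on the left vertices, with an arc $(u,v)$ if $u$ is adjacent to the partner of $v$. Add a root with arcs to all unmatched left vertices. The minimum of $|\Gamma(X)|-|X|$ is minus the number of unmatched left vertices. Every minimizer contains these vertices and is closed under the arcs, and the left vertices reachable from the root form a minimizer. So it suffices to solve single-source reachability cheaply.

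Let $I=O(\log n)$ be such that $2^I$ is at least the number of vertices. For $i=0,\dots,I$, let $Z_i$ contain each vertex independently with probability $2^{i-I}$. Maintain a set $R$, initially containing only the root. In phase $i$, repeat the following $O(\log^2n)$ times. Use (b) to find a maximum family of disjoint paths from $N(R)$ to $Z_i\sm R$ that avoid $R$, and add their vertices to $R$. Every vertex of $R$ stays reachable from the root inside $R$.

We show by induction that after phase $i$, the set $R$ contains all reachable vertices of $Z_i$. This suffices, because $Z_I$ contains every vertex. The case $i=0$ holds because $|Z_0|=O(\log n)$ w.h.p.

For a nonempty set $C$ not containing the root, let its \emph{shadow} be the set of reachable vertices that cannot be reached while avoiding $C$. Fix $i\ge1$ and a large constant $c$. Except with probability $n^{-\Omega(c|C|)}$, a shadow larger than $c|C|2^{I-i}\log n$ meets $Z_{i-1}$, and any other shadow contains $O(|C|\log n)$ vertices of $Z_i$. By a union bound, w.h.p.\ this holds for all $C$ and $i$.

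Suppose that $x>0$ reachable vertices of $Z_i$ are still outside $R$, and that the next family has $y$ paths. Menger's theorem gives a set $C$ of size $y$, disjoint from $R$, whose shadow contains these $x$ vertices. The shadow is disjoint from $R$, so by induction it misses $Z_{i-1}$. Hence $x=O(y\log n)$. Each repetition therefore reaches an $\Omega(1/\log n)$ fraction of the remaining reachable vertices of $Z_i$, which completes the induction. \qed

\end{document}
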